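# Small subgraphs of large minimum degree: a short proof, and the odd case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter, Janzer, Janzer and Sudakov proved that, for even $s\ge4$, every $n$-vertex graph of minimum degree $d\ge s$ has a subgraph of minimum degree at least $s$ on $O_s(\max\{nd^{-s/(s-2)}(\log n)^{180},\log n\})$ vertices. We give a short, self-contained proof, which also lowers the exponent from $180$ to $10$. A separate section extends the theorem to all odd $s\ge3$.

## 1. Introduction

Fix $s\ge3$. A *core* of a graph is a non-empty vertex set inducing a subgraph of minimum degree at least $s$. Erdős, Faudree, Rousseau and Schelp [2] asked how small a core must exist in an $n$-vertex graph of average degree $d$.

Random graphs give the lower bound $\Omega_s(nd^{-s/(s-2)})$. Janzer, Sudakov and Tomon [8] conjectured that this is tight up to polylogarithmic factors, and proved the analogue for subgraphs of *average* degree at least $s$. The best known result is the theorem of Hunter, Janzer, Janzer and Sudakov quoted in the abstract [4, Theorem 1.1]. Our main purpose is to give a simpler proof of it, in the following stronger form.

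**Theorem 1.** *Let $s\ge4$ be even. Every $n$-vertex graph of minimum degree at least $d\ge s$ has a core of size*
$$O_s\big(\max\{nd^{-s/(s-2)}(\log n)^{10},\ \log n\}\big).$$

Section 2 contains the whole proof. From [4] we keep the idea of producing sets that are nearly cores by a random walk on $(s/2)$-tuples of sets joined by perfect matchings. We also keep the idea of splitting off the parts that overlap. The simplifications are as follows.

- A direct induction (Lemma 4) replaces the sunflower theorem of Alweiss, Lovett, Wu and Zhang and the pruning of sunflowers.
- One recursive inequality (Lemma 6) replaces the weighted collision analysis and the switching argument. It also makes the stopping rule and the vertex sampling unnecessary.
- Using multisets reduces the counting of matchings to two sentences.
- All densities are treated together, whereas [4] relies on a theorem of Janzer [5] for large $d$.

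The method also settles the odd case, which [4] states as the main remaining problem.

**Theorem 2.** *(a) Theorem 1 holds for every odd $s\ge3$, with exponent $127$ in place of $10$.*

*(b) For all $s\ge3$ and $\varepsilon>0$, and all large $n$, every $n$-vertex graph of average degree at least $n^{1-2/s+\varepsilon}$ has a core of size $O_{s,\varepsilon}(1)$.*

Part (a) is new. Part (b) is due to Jiang and Newman [9] for even $s$ and to Janzer [6] for $s=3$. For odd $s\ge5$ it is the second main theorem of [4]. The additional argument for odd $s$ is in Section 3, which is not used for Theorem 1.

Logarithms are natural, and implied constants depend only on $s$ unless indicated.

## 2. Proof of Theorem 1

### 2.1 Parameters

Put $q=4$ for even $s$, $q=11$ for $s=3$, and $q=75$ for odd $s\ge5$.

**Proposition 3.** *There is $C=C(s)$ with the following property. Let $1\le\tau\le n$ and $\ell\ge2$ be integers, and let $L\ge\max\{C\ell,n^{C/\ell}\}$. If $G$ has $n$ vertices and average degree $d$, and*
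$$\gamma:=d(\tau/n)^{1-2/s}\ge L^q,$$
*then $G$ has a core of size $O(\tau\ell\log(\tau\ell))$.*

To deduce Theorems 1 and 2(a), take
$$L=\log n,\qquad \ell=\Big\lceil \frac{C\log n}{\log\log n}\Big\rceil,\qquad \tau=\big\lceil n(L^q/d)^{s/(s-2)}\big\rceil.$$
If $n$ is bounded or $\tau>n$, then $V(G)$ is itself a small enough core. Otherwise the proposition applies. It gives a core of size $O(\ell\log\ell)=O(\log n)$ if $\tau=1$, and of size $O(nd^{-s/(s-2)}L^{2+qs/(s-2)})$ if $\tau>1$. For Theorem 2(b), take $\tau=1$, $L=n^{\varepsilon/q}$ and $\ell=\lceil Cq/\varepsilon\rceil+1$.

We now prove the proposition, with $C$ sufficiently large. Throughout, $t$ is an integer with $1\le t\le\tau$, and $T=2s^3t\ell$. We assume for a contradiction that, for each such $t$,
$$G\text{ has no core of size at most }3sT\log(sT).\tag{1}$$
Call $v\in S$ *low* in $S$ if it has fewer than $s$ neighbours in $S$. Deleting low vertices one at a time shows that
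$$e(G[S])<(s-1)|S|\qquad\text{whenever }1\le|S|\le T.\tag{2}$$

### 2.2 Few sets are nearly cores

**Lemma 4.** *For each integer $u\ge1$, at most $n^u2^{sT+1}$ non-empty sets of size at most $T$ have at most $u$ low vertices.*

*Proof.* For $m\le T$, let $\mathcal F(U,m)$ be the family of $m$-sets $S\supseteq U$ whose low vertices all lie in $U$. We show by induction on $m$ that $|\mathcal F(U,m)|\le2^{sm}$. The lemma follows by summing over $m$ and over the at most $n^u$ non-empty sets $U$ of size at most $u$.

The case $m=0$ is trivial. Let $m\ge1$ and suppose that $\mathcal F=\mathcal F(U,m)$ is non-empty. Then $U\neq\emptyset$ by (1). We claim that there are $v\in U$ and a set $A$ of fewer than $s$ vertices such that $N(v)\cap S\subseteq A$ for at least half of the sets $S\in\mathcal F$.

Suppose not. Starting from $W=U$, we add members of $\mathcal F$ to $W$ and track
$$D=\sum_{v\in U}\max\{0,\ s-|N(v)\cap W|\}\le sT.$$
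At least $D/s$ vertices contribute to this sum. For each of them, a random $S\in\mathcal F$ contains a neighbour outside $W$ with probability at least $1/2$. So adding a suitable $S$ multiplies $D$ by at most $1-1/(2s)$. After $\lceil2s\log(sT)\rceil$ steps we have $D=0$. No vertex of $W\setminus U$ is low, so $W$ is a core, contradicting (1).

By the claim, at least $2^{-s}|\mathcal F|$ members $S$ have the same set $B=N(v)\cap S$. For these, $S\setminus\{v\}\in\mathcal F((U\setminus\{v\})\cup B,\,m-1)$. This completes the induction. ∎

### 2.3 The graph of multisets

Let $M_t$ be the graph whose vertices are the multisets of $t$ vertices of $G$. We call the elements of a multiset, counted with multiplicity, its *entries*. Two multisets are adjacent if there is a bijection between their entries in which partners are adjacent in $G$. Loops are allowed, and $M_0$ is a single vertex with a loop.

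A set of at most $a$ vertices, where $a\ge h\ge1$, supports at most $\binom{a+h-1}{h}\le(6a/h)^h$ multisets of size $h$. Hence, for integers $h$ with $t/\ell\le h\le t$,
$$\binom th\le L^h,\qquad |M_h|\le(Ln/t)^h,\qquad\text{and $T$ vertices support at most $L^{2h}$ multisets of size $h$.}\tag{3}$$

Each of the $(nd)^t$ sequences of $t$ oriented edges of $G$ gives an ordered adjacent pair in $M_t$, namely its tails and its heads. By (2), each pair arises at most $(4st)^t$ times. So, if $p_t$ is the proportion of ordered pairs that are adjacent,
$$(n/t)^t\le|M_t|\le(6n/t)^t,\qquad p_t\ge\Big(\frac{td}{144sn}\Big)^t.\tag{4}$$

We also use the standard inequality
$$\mathbb E\prod_{a,b\in[r]}f(u_a,w_b)\ge\big(\mathbb E f(u_1,w_1)\big)^{r^2}\tag{5}$$
for $f\ge0$ and independent uniform elements $u_a,w_b$ of a finite set. It follows by applying Jensen's inequality twice.

Call two members of $M_t$ *almost disjoint* if they have no common submultiset of size $\lceil t/\ell\rceil$. If $X$ is adjacent to both, then fewer than $t/\ell$ entries of $X$ have the same vertex as their partner in both. This gives the following observation.

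**(∗)** If $X$ is adjacent to $s$ pairwise almost disjoint multisets, then all but at most $s^2t/\ell$ entries of $X$ have $s$ distinct neighbours in their union.

A *layer* is a tuple of at most $s^3$ members of $M_t$.

**Lemma 5.** *There is no Markov chain of layers $\mathbf X_0,\dots,\mathbf X_\ell$ for which, with probability at least $1/2$, both of the following hold.*

*(a) Each multiset in $\mathbf X_1,\dots,\mathbf X_{\ell-1}$ is adjacent to $s$ pairwise almost disjoint multisets of the chain.*

*(b) For all $i<\ell$ and all sets $R$ of at most $T$ vertices, $\mathbb P(\text{all entries of }\mathbf X_{i+1}\text{ lie in }R\mid\mathbf X_i)\le L^{-t}$.*

*Proof.* Let $S$ be the set of vertices of $G$ occurring in such a chain, so $|S|\le T$. If (a) holds, then by (∗) the set $S$ has at most $2s^3t+\ell s^3\cdot s^2t/\ell\le2s^5t$ low vertices. For each fixed $R$, the probability that (b) holds and $S=R$ is at most $L^{-t\ell}$. Lemma 4 therefore gives
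$$\tfrac12L^{t\ell}\le n^{2s^5t}2^{sT+1}.$$
Thus $L=O(n^{2s^5/\ell})=O(L^{2s^5/C})$, which is false for large $C$. ∎

### 2.4 The recursion

Let $k=\lceil s/2\rceil$. For a $k$-tuple $\mathbf X$ in $M_t$, let $N(\mathbf X)$ be its set of common neighbours. Put
$$Z_t=\sum_{\mathbf X}|N(\mathbf X)|^k=\hom(K_{k,k},M_t),\qquad Z_0=1.$$
Let $B_h\le|M_h|^k$ be the number of $k$-tuples in $M_h$ that have a common neighbour.

**Lemma 6.** *For some $h\in\{\lceil t/\ell\rceil,t\}$ we have $Z_t\le L^{k(k+4)h}B_hZ_{t-h}$.*

*Proof.* Suppose this fails for both values of $h$. Call $\mathbf X$ *$h$-crowded* if, for some set $R$ of at most $T$ vertices, more than $L^{-h}|N(\mathbf X)|$ members of $N(\mathbf X)$ have at least $h$ entries in $R$.

From such a member, delete $h$ entries lying in $R$, and delete their partners from each multiset of $\mathbf X$. What remains is a $k$-tuple $\mathbf X'$ in $M_{t-h}$ and a member of $N(\mathbf X')$. By (3), there are at most $L^{2h}\cdot L^{kh}$ possibilities for the deleted multisets. Hence one of the tuples $\mathbf X'$ obtained in this way satisfies
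$$|N(\mathbf X)|\le L^{(k+3)h}|N(\mathbf X')|.$$
The parts deleted from $\mathbf X$ have a common neighbour in $M_h$, so each $\mathbf X'$ arises from at most $B_h$ tuples $\mathbf X$. Therefore
$$\sum_{\mathbf X\ h\text{-crowded}}|N(\mathbf X)|^k\le L^{k(k+3)h}B_hZ_{t-h}<Z_t/L.\tag{6}$$

Choose $\mathbf X_0$ with probability $|N(\mathbf X_0)|^k/Z_t$, and then choose each $\mathbf X_{i+1}$ uniformly from $N(\mathbf X_i)^k$. The pair $(\mathbf X_0,\mathbf X_1)$ is a uniformly random homomorphism $K_{k,k}\to M_t$. By symmetry, so is every consecutive pair. By (6), with probability at least $1-2\ell/L$, none of $\mathbf X_0,\dots,\mathbf X_{\ell-1}$ is crowded for either value of $h$. The value $h=t$ then gives condition (b) of Lemma 5.

Given $\mathbf X_i$ with $0<i<\ell$, the $2k\ge s$ multisets in $\mathbf X_{i-1}$ and $\mathbf X_{i+1}$ are independent and uniform in $N(\mathbf X_i)$. If $\mathbf X_i$ is not $\lceil t/\ell\rceil$-crowded, then any two of them are almost disjoint with probability at least $1-1/L$: take $R$ to be the support of one of them.

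So (a) and (b) both hold with probability at least $1-(2+2k^2)\ell/L\ge1/2$, contradicting Lemma 5. ∎

**Proof of Proposition 3 for $s=2k$.** Lemma 6 and (3) give $Z_t\le(L^{k+5}n/t)^{kh}Z_{t-h}$ for some $1\le h\le t$. Since $t!\le t^h(t-h)!$, induction yields $Z_t^{1/k}\le(L^{k+5}n)^t/t!$ for all $t\le\tau$. On the other hand, $Z_\tau\ge|M_\tau|^{2k}p_\tau^{k^2}$ by (5). Using (4), we get
$$\Big(\frac{\gamma}{144s}\Big)^k\frac n\tau\ \le\ Z_\tau^{1/(k\tau)}\ \le\ eL^{k+5}\frac n\tau.$$
This is false, because $\gamma^k\ge L^{4k}\ge L^{k+6}$. ∎

This completes the proof of Theorem 1.

## 3. Odd $s$

We keep the assumptions of Section 2, but now write $s=2k+1$. Each multiset that is joined to other layers will have $k$ neighbours in the previous layer, $k$ in the next, and one in its own. For $s\ge5$, these multisets are the leaves of stars $K_{1,s}$.

Collisions are controlled by repeated use of Jensen's inequality, in the spirit of the reflection arguments of Conlon and Lee [1] and of Janzer and Sudakov [7].

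### 3.1 Two preliminaries

**We may assume that $G$ has maximum degree $\Delta=O(d)$, with $\gamma\ge L^q/2$.** This is the argument of Erdős and Simonovits [3]. Replace $G$ by a subgraph that maximises $\gamma$ among those with at least $\tau$ vertices. Fix an integer $r=r(s)$ with $r(4/r)^{2-2/s}\le1/2$. If $n\le r\tau$ we are done, since $d\ge2s$ forces a core.

Otherwise, split $V(G)$ into $r$ parts as equally as possible, the first containing the vertices of largest degree. By maximality, any two parts together span at most $(4/r)^{2-2/s}e(G)$ edges. So at most half of the edges meet the first part. After we delete these edges, all degrees are at most $2rd$.

Next, let $\varphi$ be a uniformly random homomorphism from a graph $F$ to $M_t$. Say that $v\in V(F)$ is *spread over* $\Xi\subseteq V(F)$ if
$$\mathbb P(\varphi(v)\text{ has at least $h$ entries in }R)\le L^{-2h}$$
for every integer $h$ with $t/\ell\le h\le t$, and every set $R$ of at most $T$ vertices chosen as a function of $\varphi|_\Xi$. Then $v$ is also spread over every subset of $\Xi$. Moreover, for each $w\in\Xi$, the images of $v$ and $w$ are almost disjoint with probability at least $1-L^{-2}$.

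**Lemma 7.** *Let $F$ be a connected graph, partitioned into two non-empty halves of at most $s^3$ vertices each. Suppose that every vertex has degree $s$ when edges between the halves are counted twice. Then the following cannot both hold.*

*(i) Each vertex with a neighbour in the opposite half is spread over that half.*

*(ii) Of any two vertices with a common neighbour, one is spread over the other.*

*Proof.* Suppose both hold. Let $\mathbf X_0,\mathbf X_1$ be the two halves of $\varphi$. Given $\mathbf X_i$, sample $\mathbf X_{i+1}$ from the conditional distribution of the other half. Every consecutive pair of layers is then distributed as $\varphi$. By (i) with $h=t$ and Markov's inequality, condition (b) of Lemma 5 fails with probability at most $\ell/L$.

The edges of $F$ give each multiset in an interior layer $\mathbf X_i$ exactly $s$ neighbours in the chain. Any two of these are almost disjoint with probability at least $1-L^{-2}$. If they lie in $\mathbf X_{i-1}$ and $\mathbf X_{i+1}$ respectively, this follows from (i) and conditional independence given $\mathbf X_i$. Otherwise it follows from (ii). So (a) and (b) hold with probability $1-O(\ell/L)$, contradicting Lemma 5. ∎

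### 3.2 A family of graphs

Let $\sigma=s$ if $s\ge5$, and $\sigma=2$ if $s=3$. Let $F$ be the union of the $m=k^2\sigma^2$ paths
$$c_{ia}\ \text{–}\ x_{iab}\ \text{–}\ y_{jab}\ \text{–}\ z_{jb}\qquad(i,j\in[k],\ a,b\in[\sigma]).$$
Below, "path" always means one of these, indexed by $(i,j,a,b)$.

A *pattern* is a pair $P=(I,J)$ of sets of index names, with $I\subseteq\{i,a,b\}$ and $J\subseteq\{j,a,b\}$. Define $F_P$ in the same way as $F$, except that the $x$-vertices carry only the indices in $I$ and the $y$-vertices only those in $J$. Thus $F_P$ is a connected quotient of $F$, and the *full* pattern gives $F$. Let $\varphi:F_P\to M_t$ be a uniformly random homomorphism. We use two operations.

**Cloning.** Fix an index $\rho\in\{i,j,a,b\}$, taking $r$ values. The vertices carrying $\rho$ fall into $r$ *slices* according to its value, with no edges between different slices. Given the images of all other vertices, the images of the slices are independent and identically distributed.

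Suppose that an event has probability $\theta$ and depends only on one slice and on the vertices not carrying $\rho$. By Jensen's inequality, its $r$ copies, one for each slice, hold simultaneously with probability at least $\theta^r$.

**Splitting.** Write multisets as sorted lists. Let $A=(A_c,A_x,A_y,A_z)$ consist of four $h$-subsets of $[t]$. The *$A$-part* of the image of a $c$-vertex consists of its entries in the positions $A_c$, and similarly for the other letters. A path *splits* if the $A$-parts of its four images form a walk in $M_h$ and the remainders form a walk in $M_{t-h}$.

Suppose that a vertex $v$ on a path $\Pi$ is not spread over $\Xi$, as witnessed by $h$ and $R$. By (3), we can choose an $h$-multiset $H$, as a function of $\varphi|_\Xi$, such that $\mathbb P(H\subseteq\varphi(v))>L^{-4h}$. Whenever $H\subseteq\varphi(v)$, following partners along $\Pi$ shows that $\Pi$ splits for some $A$ that selects $H$ at $v$. There are at most $L^{4h}$ choices of $A$. Hence, for one fixed $A$,
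$$\mathbb P(\Pi\text{ splits and the $A$-part of $\varphi(v)$ is }H)>L^{-8h}.\tag{7}$$

### 3.3 The case $s\ge5$

Here $k\ge2$ and $m=k^2s^2$. Put
$$\Lambda=L^{9m},\qquad W_t=\Big(\frac{(n\Delta^s)^t}{t!}\Big)^{ks},\qquad \kappa(t,P)=\Big(\frac{\hom(F_P,M_t)}{W_t}\Big)^{1/t}.$$
Choose $t\in[\tau]$ and $P=(I,J)$ to maximise $\kappa(t,P)\Lambda^{-|I|-|J|}$, and write $\kappa=\kappa(t,P)$.

**Step 1: $\kappa>\Lambda^2\gamma^{ks^2}$.**

Write $M=|M_\tau|$ and $p=p_\tau$. Repeatedly delete vertices of $M_\tau$ with fewer than $pM/4$ remaining neighbours. At least half of the ordered adjacent pairs survive. By (5), the graph $K_{k,k}$ with a pendant edge at each vertex therefore has at least $M^{4k}(p/4)^{k^2+2k}$ homomorphisms to $M_\tau$.

Apply (5) again with $r=s$, where $f$ counts these homomorphisms with prescribed images for the two $k$-tuples of pendant vertices. This gives
$$\hom(F,M_\tau)\ge M^{2ks(s+1)}(p/4)^{m+2ks^2}.$$
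Now use (4), the bound $W_\tau^{1/\tau}=O((nd^s/\tau)^{ks})$, and the identity
$$(1-2/s)(k+1)s=ks-1.\tag{8}$$
We obtain
$$\kappa(\tau,\text{full})=\Omega\big(d^{ks^2(k+1)}(\tau/n)^{ks(ks-1)}\big)=\Omega(\gamma^{m+ks^2}).$$
Since $\kappa\ge\Lambda^{-6}\kappa(\tau,\text{full})$, $\gamma\ge L^{75}/2$ and $\Lambda^8=L^{72m}$, the claim follows.

**Step 2: if an $x$- or $y$-vertex $v$ of $F_P$ carries an index $\rho$, then $v$ is spread over the complement of its $\rho$-slice.**

By conditional independence of the slices, it suffices to show that $v$ is spread over the set $\Xi$ of vertices not carrying $\rho$. Suppose it is not, and clone the event in (7) along $\rho$. In the resulting event, all paths whose indices agree with those of $\Pi$ outside $\rho$ split, and the copies of $v$ on them have equal $A$-parts.

This last property depends only on those paths, so we may clone it along each of the other three indices in turn. With probability greater than $L^{-8mh}$, then, every path splits, and the $A$-parts at the vertices with the same letter as $v$ do not depend on $\rho$.

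Such a $\varphi$ is the multiset sum of a homomorphism $F_{P'}\to M_h$ and a homomorphism $F_P\to M_{t-h}$, where $P'$ has one index fewer than $P$. By maximality,
$$L^{-8mh}\kappa^tW_t\le(\kappa/\Lambda)^hW_h\cdot\kappa^{t-h}W_{t-h}=\Lambda^{-h}\binom th^{ks}\kappa^tW_t.$$
By (3), this gives $\Lambda\le L^{8m+ks}$, which is false.

**Step 3: $P$ is full.**

Call $\varphi$ *separated* if distinct $x$-vertices have almost disjoint images, and so do distinct $y$-vertices. By Step 2, at least half of all homomorphisms $F_P\to M_t$ are separated. We count them using the following fact.

**(†)** Any $s$ pairwise almost disjoint members of $M_t$ have at most $L^t$ common neighbours.

To prove this, let $R$ be the union of their supports, and let $Q$ be the set of vertices of $G$ with at least $s$ neighbours in $R$. Any $(s-1)|R|$ vertices of $Q\setminus R$ would, together with $R$, violate (2). Hence $|Q|\le s|R|\le s^2t$. By (∗), a common neighbour has at most $s^2t/\ell$ entries outside $Q$. So there are at most $2^{(s^2+1)t}n^{s^2t/\ell}\le L^t$ common neighbours.

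Suppose that $P$ is not full. The construction is symmetric under exchanging $c\leftrightarrow z$, $x\leftrightarrow y$, $i\leftrightarrow j$ and $a\leftrightarrow b$, so there are two cases.

*Case 1: one of $I,J$ equals $\{a,b\}$, say $J$.*

For a homomorphism $\xi$ defined on the $c$- and $x$-vertices, let $g(\xi)$ count its extensions to the vertices $y_{ab}$ and $z_{1b}$. There are at most $(|M_t|\Delta^{st})^{ks}\le6^{kst}W_t$ choices of $\xi$. The sum $\sum_\xi g(\xi)^k$ counts homomorphisms for the pattern $(I,\{j,a,b\})$, so by maximality it is at most $(\kappa\Lambda)^tW_t$.

In a separated homomorphism, each remaining vertex $z_{jb}$ has at most $L^t$ possible images, by (†). Hölder's inequality now gives
$$\tfrac12\kappa^tW_t\le L^{kst}\sum_\xi g(\xi)\le(6L)^{kst}(\kappa\Lambda)^{t/k}W_t.$$
As $k\ge2$, we get $\kappa\le4(6L)^{2ks}\Lambda\le\Lambda^2$, contradicting Step 1.

*Case 2: neither equals $\{a,b\}$.*

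By symmetry, we may assume that $J$ omits $a$ or $b$. We claim that
$$\tfrac12\kappa^tW_t\le|M_t|\,\Delta^{(ks^2+ks+s)t}L^{2kst}.\tag{9}$$
All degrees in $M_t$ are at most $\Delta^t$. If $I$ also omits $a$ or $b$, then $F_P$ is connected and has at most $4ks$ vertices, so (9) follows by counting along a spanning tree. Otherwise $I$ is full, and we choose a separated homomorphism in three stages.

1. Map $c_{11}$, all $ks^2$ of the $x$-vertices, the at most $s$ $y$-vertices on paths with $j=1$, and the $s$ vertices $z_{1b}$. These induce a connected graph: the $y$-vertices are linked through $c_{11}$ if $J$ omits $a$, and through $z_{11}$ if $J$ omits $b$. So there are at most $|M_t|\Delta^{(ks^2+2s)t}$ choices.
2. Each remaining $c$- or $y$-vertex has at least $s$ neighbours among the $x$-vertices. By (†), there are at most $L^{2kst}$ choices for all of them.
3. There are at most $\Delta^{(ks-s)t}$ choices for the remaining $z$-vertices.

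This proves (9). Since $W_t\ge(n\Delta^s/t)^{kst}$, it follows from (4), (8) and $t\le\tau$ that
$$\kappa\le12L^{2ks}\Delta^{(k+1)s}(t/n)^{ks-1}=O\big(L^{2ks}\gamma^{(k+1)s}\big).$$
This again contradicts Step 1.

**Conclusion.** We have $F_P=F$. Take the $c$- and $x$-vertices as one half, and the $y$- and $z$-vertices as the other. The degree condition of Lemma 7 holds because $1+2k=s$.

Step 2, with $\rho=i$ and $\rho=j$, gives (i). Two vertices with a common neighbour have types $xx$, $yy$, $xz$ or $yc$, so Step 2 also gives (ii). This contradicts Lemma 7. ∎

### 3.4 The case $s=3$

Now $F$ is the $12$-cycle formed by the four paths $c_ax_{ab}y_{ab}z_b$. Lemma 6 applies to $K_{2,2}=C_4$, and $B_h\le|M_h|\Delta^{2h}\le(Ln\Delta^2/t)^h$. Induction on $t$ gives
$$\hom(C_4,M_t)\le(L^{13}n\Delta^2)^t/t!\qquad(t\le\tau).\tag{10}$$

Put $W_t=((n\Delta^3)^t/t!)^2$, and choose $t\in[\tau]$ to maximise $\kappa=(\hom(F,M_t)/W_t)^{1/t}$. The largest eigenvalue of $M_\tau$ is at least its average degree, so $\hom(F,M_\tau)\ge(p_\tau|M_\tau|)^{12}$. By (4),
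$$\kappa=\Omega(d^6\tau^2/n^2)=\Omega(\gamma^6)=\Omega(L^{66}).$$

We claim that $x_{11}$ is spread over $\{c_1,z_1\}$. Otherwise, clone (7) along $a$ and $b$. With probability greater than $L^{-32h}$, all four paths split, and the $A$-part of each $\varphi(x_{ab})$ is a fixed function of $\varphi(c_a)$ and $\varphi(z_b)$.

To count such $\varphi$, first choose the remainders, in at most $\kappa^{t-h}W_{t-h}$ ways. Then choose the $A$-parts $U_a$ at $c_a$ and $V_b$ at $z_b$. These choices determine the $A$-part at $x_{ab}$. The number of possible $A$-parts at $y_{ab}$ is then at most $f(U_a,V_b)$, where
$$f(U,V)=\max_{X\in N(U)}|N(X)\cap N(V)|,$$
neighbourhoods are taken in $M_h$, and an empty maximum is $0$. By Cauchy–Schwarz and (10),
$$\sum_{U_1,U_2,V_1,V_2}\ \prod_{a,b}f(U_a,V_b)\le\Big(\sum_{U,V}f(U,V)^2\Big)^2\le\big(\Delta^h\hom(C_4,M_h)\big)^2\le L^{26h}W_h.$$
Hence $L^{-32h}\kappa^tW_t\le L^{26h}\kappa^{t-h}\binom th^2W_t$. This gives $\kappa\le L^{60}$, a contradiction, and proves the claim.

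By conditional independence, $x_{11}$ is spread over $V(F)\setminus\{x_{11},y_{11}\}$. By the symmetry of the cycle, each endpoint of each edge is spread over the ten vertices outside that edge.

Take a perfect matching of $F$ and assign its six edges alternately to two halves. Every vertex has one neighbour in each half, so the degree condition of Lemma 7 holds. The previous paragraph gives (i) and (ii), contradicting that lemma. ∎

This completes the proof of Proposition 3, and hence of Theorem 2.
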